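\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{pf}{\noindent{\bf Proof~:} }{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\T}{\Theta}
\newcommand{\vt}{\vartheta}
\newcommand{\z}{\zeta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\LL}{\mathbb L}
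\newcommand{\EE}{\mathbb E}
\newcommand{\J}{\mathfrak J}
\newcommand{\mm}{\mathbf m}
\newcommand{\nn}{\mathbf n}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\title{Hypersurfaces with free boundary and large constant mean curvature:
resonant radii and degenerate geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\sc abstract}. Fall and Mahmoudi constructed free boundary constant mean curvature hypersurfaces in a domain $\Om\subset\R^{m+1}$ which concentrate along a non-degenerate $k$-dimensional minimal submanifold of $\pa\Om$. Their mean curvature has to avoid a sequence of gaps. For $k=1$ we remove the gaps and replace non-degeneracy by a min-max condition. In particular, every smooth bounded domain of $\R^3$ contains embedded free boundary annuli of every sufficiently large constant mean curvature. For each $2\le k\le m-1$ we show that the gaps cannot in general be removed within the class of tubes asymptotic to the formal solution.

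\bigskip
\centerline{\bf AMS subject classification: 53A10, 53C22, 35R35}

\section{Introduction}

Let $\Om$ be a bounded domain of $\R^{m+1}$, $m\ge2$, with smooth boundary. A smooth set which is stationary for the perimeter relative to $\Om$, under a volume constraint, is bounded in $\Om$ by a hypersurface $\Sigma$ such that
\begin{equation}\label{eq:pb}
H_\Sigma\equiv H,\qquad \pa\Sigma\subset\pa\Om,\qquad \Sigma\perp\pa\Om\ \text{ along }\pa\Sigma .
\end{equation}
We are concerned with large values of the constant $H$. Fall \cite{F} found solutions close to small hemispheres. Fall and Mahmoudi \cite{FM} found solutions close to half tubes around submanifolds of $\pa\Om$. They built on the construction of closed tubes by Mazzeo and Pacard \cite{MP} and by Mahmoudi, Mazzeo and Pacard \cite{MMP}, and on ideas of Malchiodi and Montenegro \cite{MM}.

To describe their result, let $K\subset\pa\Om$ be a closed connected embedded submanifold of dimension $1\le k\le m-1$. Set $n=m-k$, and let $NK$ be the normal bundle of $K$ in $\pa\Om$. Let $F(y,\z)$, $\z\in N_yK\oplus\R$, be Fermi coordinates, and let $(SNK)_+$ be the bundle of inward unit hemispheres $S^n_+\subset N_yK\oplus\R$. Consider a pair $U=(w,\Phi)$, where $\Phi$ is a section of $NK$ and $w$ is a function on $(SNK)_+$ orthogonal on each fibre to the coordinates $\T^1,\dots,\T^n$. It defines the perturbed half tube
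\[
S_\e(U):=\big\{F\big(y,\Phi(y)+\e(1+w(y,\T))\,\T\big)\ :\ (y,\T)\in(SNK)_+\big\}.
\]
We call $S_\e(U)$ a \emph{solution} if it satisfies \eqref{eq:pb} with $mH=n/\e$.

When $K$ is a non-degenerate minimal submanifold of $\pa\Om$, there is a \emph{formal solution} $\hat U_\e\sim\sum_{d\ge1}\e^dU^{(d)}$, see \S\ref{ss:formal}. It is proved in \cite{FM} that, for $\e$ in a union of intervals accumulating at $0$, there is a solution with
\begin{equation}\label{eq:asym}
\|U-\hat U_\e\|_{C^{2,\alpha}}\le\e^r ,
\end{equation}
where $r$ may be fixed arbitrarily large. The gaps between the intervals contain the resonant radii, at which the Jacobi operator of the tube is not invertible. We ask whether the gaps and the non-degeneracy assumption are needed.

In what follows a \emph{curve} is a smooth simple closed unparametrized curve in $\pa\Om$, and $L$ denotes length. Families of curves are continuous in the $C^\infty$ topology, while neighborhoods refer to the $C^1$ topology.

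\begin{definition}\label{d:ess}
Let $\cC\neq\emptyset$ be a compact and relatively open subset of the set of simple closed geodesics of $\pa\Om$ of length $L_0$. We call $\cC$ \emph{essential} if it has a neighborhood $\cU_0$ with the following property. For every neighborhood $\cU\subset\cU_0$ of $\cC$ there is $\delta_0>0$ such that, for every $\delta>0$, some family $h:B^d\to\cU$, defined on a closed ball of dimension $d\ge0$, satisfies
\[
L\circ h\le L_0+\delta\ \text{ on }B^d,\qquad L\circ h\le L_0-\delta_0\ \text{ on }\pa B^d,
\]
and cannot be deformed within $\cU_0$ into $\{L<L_0\}$ while its boundary stays in $\{L<L_0\}$.
\end{definition}

A non-degenerate simple closed geodesic is essential. So are the sets of geodesics obtained by minimization or by the mountain pass procedure, however degenerate they are (Lemma \ref{l:ess}).

\begin{theorem}\label{th:A}
Let $\cC$ be an essential set of geodesics of $\pa\Om$. For \emph{every} sufficiently small $\e$ there are a curve $K^\e$ and an embedded solution $S_\e(w,\Phi)$ around $K^\e$, with
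\[
|w|+\e|\n_Kw|+|\n_{S^n}w|\le C\sqrt\e,\qquad \|\Phi\|_{C^1}\le C\e .
\]
The curves $K^\e$ approach $\cC$ in the $C^\infty$ topology as $\e\to0$. For any given $N$ there are at least $N$ distinct such solutions when $\e$ is small enough, with $C$ depending on $N$.
\end{theorem}

\begin{corollary}\label{c:A}
Every smooth bounded domain of $\R^3$ contains, for every sufficiently large $H$, an embedded annulus satisfying \eqref{eq:pb}. The number of such annuli tends to infinity with $H$. The same holds in $\R^{m+1}$, with $S^1\times B^{m-1}$ in place of the annulus, if some component of $\pa\Om$ is not simply connected.
\end{corollary}

For solutions of the type \eqref{eq:asym}, we determine exactly in which dimensions the gaps can always be removed.

\begin{theorem}\label{th:B}
{\rm(i)} Let $K$ be a non-degenerate simple closed geodesic of $\pa\Om$ and let $r>0$. For every sufficiently small $\e$ there is an embedded solution satisfying \eqref{eq:asym}.

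{\rm(ii)} Let $2\le k\le m-1$. There are a smooth bounded domain $\Om\subset\R^{m+1}$, a strictly stable totally geodesic $k$-sphere $K\subset\pa\Om$, a number $r$ and a sequence $\e_i\to0$ such that, for $\e=\e_i$, no solution satisfies \eqref{eq:asym}.
\end{theorem}

\begin{remark}
\begin{itemize}
\item Part {\rm(ii)} concerns the class of solutions constructed in \cite{FM}. It does not exclude solutions farther from $\hat U_\e$, for instance with only $w=O(\e)$. Whether these exist for all small $\e$ when $k\ge2$ is not decided here.
\item We do not claim that our solutions depend continuously on $\e$. So there is no conflict with the breaking of the branch of tubes at resonant radii, described in \cite[\S5]{MP}.
\end{itemize}
\end{remark}

The solutions in Theorem \ref{th:A} are slightly undulated. The closest earlier result we know is due to Ma \cite{Ma}. He constructed Delaunay type tori along a non-degenerate closed geodesic of a Riemannian $3$-manifold, for a sequence of radii depending on the neck size. Bettiol and Piccione \cite{BP} obtained Delaunay type hypersurfaces by bifurcation in the presence of symmetry. For concentration at points, non-degeneracy was removed by Pacard and Xu \cite{PX} through a variational reduction, and we use the same principle. The idea of making a minimal submanifold stable by penalizing finitely many moments comes from White \cite{W}.

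Our proofs use the nonlinear terms at resonance. An unduloid of small amplitude $a$ around the unit cylinder $\R\times S^n$, with the same mean curvature, has frequency $\sqrt n\,(1-\beta a^2+\cdots)$, where
\begin{equation}\label{eq:beta}
\beta=\frac{n^2-8n+1}{24}.
\end{equation}
This branch is well studied, see \cite{Ha,KM}. What matters here is that $\beta\ne0$ for every integer $n$. As in the Poincar\'e--Birkhoff theorem, we can then adjust an amplitude of order $\sqrt\e$ so that a whole number of waves fits on a given curve (Section \ref{s:adj}). The curve and the phase of the waves are found by a min-max argument (Section \ref{s:A}).

Theorem \ref{th:B} depends on the behavior of the energy on the approximate kernel (Sections \ref{s:spec} and \ref{s:B}). For $k=1$ its cubic part is negligible and its quartic part is definite. For $k\ge2$ the kernel can be a line with non-zero cubic part, and then a perturbation of $\pa\Om$ vanishing to infinite order along $K$ destroys the solution.

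\section{Preliminaries}

\subsection{Fermi coordinates near $K$}

Let $\mathcal V$ be the interior unit normal of $\pa\Om$. For $\z=(\tilde\z,\z^{n+1})\in N_yK\oplus\R$ we set
\[
F(y,\z):=\exp^{\pa\Om}_y\tilde\z+\z^{n+1}\,\mathcal V\big(\exp^{\pa\Om}_y\tilde\z\big).
\]
Using the normal connection, we view the pulled back metric as a symmetric endomorphism $g(y,\z)$ of $T_yK\oplus N_yK\oplus\R e_{n+1}$. It satisfies (see \cite[Proposition 2.1]{MMP})
\begin{equation}\label{eq:g}
g\,e_{n+1}=e_{n+1},\qquad g(y,\tilde\z,0)=I-2\Gamma(\tilde\z)+O(|\tilde\z|^2).
\end{equation}
Here $\Gamma$ is the second fundamental form of $K$ in $\pa\Om$, acting on $T_yK$. When $k=1$ it is the curvature vector $\kappa$. We write $K_\Phi$ for the image of $y\mapsto\exp_y^{\pa\Om}\Phi(y)$. For minimal $K$, the Jacobi operator $\J$ is the Hessian at $0$ of $\Phi\mapsto\mathrm{vol}(K_\Phi)$.

\subsection{Essential sets of geodesics}

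\begin{lemma}\label{l:ess}
A non-degenerate simple closed geodesic is essential. A component of $\pa\Om$ which is not simply connected, or which is a $2$-sphere, contains an essential set.
\end{lemma}

\begin{pf}
Let $K$ be non-degenerate, and let $\cU_0$ consist of the curves $K_\Phi$ with $\Phi$ small in $C^1$. Let $\pi_-$ be the projection on the negative space of $\J$. By Taylor's formula, $L(K_\Phi)<L(K)$ implies $\pi_-\Phi\ne0$. By Brouwer degree, a small ball of the negative space therefore serves as $h$.

In a component which is not simply connected, the shortest non-contractible loops are simple closed geodesics. They form a compact set near which $L\ge L_0$, and we take $d=0$.

On a $2$-sphere we use Grayson's curve shortening flow \cite{Gr}, in the form stated in \cite[\S1.1]{DMMS}. Given $\rho_0>0$, it is a continuous semi-flow on embedded loops which does not increase length and fixes loops of length at most $\rho_0$. Moreover, for $L_0>2\rho_0$ and $\eta>0$ there is $\delta_0>0$ such that any compact family in $\{L<L_0+\delta_0\}$ lies, after a finite time, in
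\[
\{L<L_0-\delta_0\}\cup\mathcal W_\eta,\qquad \mathcal W_\eta:=\{|L-L_0|<\eta^2,\ \max|\kappa|<\eta\}.
\]
Take the path of parallels joining two circles of length less than $\rho_0$ around the poles. Let $L_0$ be the infimum of the maximal length over all paths of curves homotopic to it with fixed ends. Each such path contains a curve which bisects the area, so $L_0>2\rho_0$ if $\rho_0$ is small.

Let $\cC$ be the set of all simple closed geodesics of length $L_0$, and let $\cU_0$ be the set of all curves. As $\eta\to0$, curves in $\mathcal W_\eta$ subconverge in $C^1$ to a closed geodesic. The limit has no transversal self-crossing. It is covered only once, because a simple curve winds at most once around an annulus. Hence $\cC$ is compact, and any neighborhood $\cU$ of $\cC$ contains some $\mathcal W_\eta$.

Take the corresponding $\delta_0$, which we may assume smaller than $\rho_0$. Apply the flow to a path with maximal length less than $L_0+\min(\delta,\delta_0)$. On the new path, finitely many maximal arcs on which $L>L_0-\delta_0$ reach the level $L_0$, and their closures lie in $\mathcal W_\eta$. By the definition of $L_0$, one of them cannot be deformed into $\{L<L_0\}$. This arc is $h$. The argument also shows that $\cC\neq\emptyset$.
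\end{pf}

\subsection{A finite dimensional model for the length}

Let $\cC$ be essential. Given a smooth map $f:\pa\Om\to\R^D$ and $t\in\R^D$, set
\[
\mm(K):=\int_Kf\,ds,\qquad J_t(K):=L(K)+|\mm(K)-t|^2 .
\]

\begin{lemma}\label{l:model}
There are $f$, a bounded open neighborhood $T$ of $\mm(\cC)$ and a smooth family of curves $K_t$, $t\in\overline T$, such that $K_{\mm(K)}=K$ for $K\in\cC$, and $K_t$ is a critical point of $J_t$. The Hessian of $\Phi\mapsto J_t((K_t)_\Phi)$ is uniformly $H^1$-coercive on a $C^1$-ball of fixed radius.
\end{lemma}

\begin{pf}
At $K\in\cC$, the Hessian of $J_{\mm(K)}$ is $\int\la\J\Phi,\Phi\ra+2\big|\int_K\pa_\Phi f\big|^2$. It is coercive if the normal gradients of the components of $f$ include large multiples of a basis of the non-positive eigenspaces of $\J$. Coercivity is open in $K$ and persists when components are added to $f$. By compactness, one $f$ works for all $K\in\cC$.

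Each $K\in\cC$ is then the only minimizer of $J_{\mm(K)}$ in a neighborhood of uniform size, so $\mm$ separates nearby points of $\cC$. After adding finitely many components, $\mm$ is injective on $\cC$.

Consider the pairs $(K,t)$ with $dJ_t(K)=0$ near the compact set $\{(K,\mm(K)):K\in\cC\}$. By the implicit function theorem they form a manifold, on which the projection to $t$ is a local diffeomorphism. This projection is injective on the compact set, hence on a neighborhood of it. Its inverse defines $K_t$. Finally, the Hessian, as a form on $H^1$, depends continuously on $t$ and on $\Phi\in C^1$.
\end{pf}

Set $\Lambda(t):=J_t(K_t)$. Then $\n\Lambda=2(t-\mm(K_t))$, and $K_t$ is critical for the length with weight $1-\la\n\Lambda(t),f\ra$. Therefore
\begin{equation}\label{eq:Lam}
L(K_t)=\Lambda-\tfrac14|\n\Lambda|^2,\qquad \|\kappa\|_{C^1(K_t)}\le C|\n\Lambda| .
\end{equation}
We shrink $T$ so that all $K_t$ lie in $\cU_0$, and so that the critical points of $\Lambda$ in $\overline T$ at level $L_0$ are exactly the points of $\mm(\cC)$.

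\subsection{Notations}

The fibres of $(SNK)_+$ carry the standard measure normalized to mass one. We denote by $[w]$ the fibre mean of $w$, and by $\Pi$ the fibrewise projection on the span of $\T^1,\dots,\T^n$. A function $v$ of $y$ alone is called \emph{radial} and is identified with the pair $(v,0)$. From now on all pairs satisfy $\Pi w=0$ and the Neumann condition on $\pa S^n_+$. Recall that the first Neumann eigenvalues of $S^n_+$ are $0$, $n$ and $2(n+1)$, and that $\Pi$ projects on the second eigenspace.

Derivatives along $K$ are covariant, and $Dw:=(\e\n_Kw,\n_{S^n}w)$. When $k=1$, $s$ is arc length, a dot denotes $\pa_s$ and a prime denotes $\e\pa_s$. Let $|\cdot|_l$ be the $C^{l,\alpha}$ norm after dilating $K$ by $1/\e$. For pairs and for right hand sides we use the norms
\begin{align*}
\|(w,\Phi)\|&:=|w|_2+|\Phi|_0+|\n\Phi|_1,\\
\|(h,\Psi)\|_*&:=|h|_0+\inf\{|\Psi_0|_0+|\Psi_1|_1:\ \Psi=\Psi_0-\operatorname{div}_K\Psi_1\}.
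\end{align*}
The $L^2$ pairing is bounded by a constant times the product of these norms. Constants $c,C>0$ are independent of $\e$, and $O(\e^\infty)$ means $O(\e^N)$ for every $N$.

\section{Geometry of tubes}

\subsection{The energy}

Write $u=1+w$, and consider the coordinates $(y,\xi)\mapsto F(y,\Phi(y)+\e\xi)$. In the coframe $(dy,\e\n\xi)$ the metric is $G(\e\xi)$, where
\[
G(\z):=\begin{pmatrix}I&0\\ \n\Phi&I\end{pmatrix}^{T}g(y,\Phi+\z)\begin{pmatrix}I&0\\ \n\Phi&I\end{pmatrix}.
\]
The tube is the graph $|\xi|=u$, with conormal $\nn=(-\e\n_Kw,\ \T-\n_{S^n}w/u)$. Let $E(U)$ be its area minus $n/\e$ times the enclosed volume, divided by $\e^n|S^n_+|$. Then $E=\int_{(SNK)_+}\cF$, with
\begin{equation}\label{eq:F}
\cF=u^n\sqrt{\det G(\e u\T)\,\la G(\e u\T)^{-1}\nn,\nn\ra}-n\int_0^u\sqrt{\det G(\e\rho\T)}\,\rho^n\,d\rho .
\end{equation}
This is a smooth function of $(\e,y,\T,\Phi,\n\Phi,w,Dw)$, including at $\e=0$.

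By \eqref{eq:g}, the tube is orthogonal to $\pa\Om$ exactly when $w$ satisfies the Neumann condition. This is also the natural boundary condition for $E$. Let $\cH$ and $\cP$ be the Euler--Lagrange expressions of $E$ with respect to $w$ and $\Phi$. The gradient of $E$ on pairs is $\cM:=(\cH-\Pi\cH,\cP)$. The first variation formula gives
\[
\cH=u^n\sqrt{\det G}\,(\e\,mH_{S_\e(U)}-n),\qquad \e\,\cP=[\cH\,\tilde\nn],
\]
where $\tilde\nn$ is the $NK$-component of $\nn$. For small $U$, $\tilde\nn$ is close to $(\T^1,\dots,\T^n)$. Hence
\begin{equation}\label{eq:noether}
\cH=\Pi\cH\quad\Longrightarrow\quad \sup|mH_{S_\e(U)}-n/\e|\le C\sup|\cP| .
\end{equation}
In particular, small critical points of $E$ give solutions. These are embedded, being radial graphs, and they are smooth by elliptic regularity.

We work in one of two settings.
\begin{itemize}
\item[(N)] $K$ is a non-degenerate minimal submanifold.
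\item[(P)] $K=K_t$, and $\frac1{n+1}|\mm(K_\Phi)-t|^2$ is added to $E$. Then $\cM$ denotes the gradient of the sum, and $\J$ denotes the Hessian of $J_t$. All estimates are uniform in $t$.
\end{itemize}
In both settings $\J$ is invertible. Let $E^0$, with gradient $\cM^0$, be obtained by replacing $G(\cdot)$ with $G(0)$ in \eqref{eq:F}, leaving $\nn$ unchanged. The flat Lagrangian is
\[
\cF_0:=u^n|\nn|-\tfrac n{n+1}u^{n+1}=\tfrac1{n+1}+\tfrac12(|Dw|^2-nw^2)+\text{cubic terms}.
\]
For $k=1$, let $\cD$ be its Euler--Lagrange operator on radial functions.

\begin{proposition}\label{p:str}
On a ball of fixed radius for $\|\cdot\|$, the maps $E$, $(E-E^0)/\e$, $\cM$ and $(\cM-\cM^0)/\e$ have all their derivatives bounded uniformly in $\e$, the last two in the norm $\|\cdot\|_*$. Moreover $\cM^0(0)=0$ and
\[
\LL_0U:=d\cM^0(0)U=\Big(-\e^2\Delta_Kw-\Delta_{S^n}w-nw,\ \tfrac1{n+1}\J\Phi\Big).
\]
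If $k=1$ and $v$ is radial, then $\cM^0(v)=(\cD(v),Q(v,v')\,\kappa)$, where $Q$ is a smooth function vanishing to second order at $0$.
\end{proposition}

\begin{pf}
The bounds follow from the smoothness of $\cF$ and the choice of norms. By \eqref{eq:g}, up to terms quadratic in $(\Phi,\n\Phi)$, the Lagrangian of $E^0$ without the penalization is
\[
(1-\tr\Gamma(\Phi))\,\cF_0+\frac{u^n}{|\nn|}\Big(\Gamma(\Phi)(\e\n_Kw,\e\n_Kw)+\la\n_{\e\n_Kw}\Phi,\tilde\nn\ra\Big).
\]
The last term has zero fibre mean when $w$ is radial. Its part bilinear in $(w,\Phi)$ always has zero fibre mean, because $\Pi w=0$. Thus the Hessian of $E^0$ at $0$ has no mixed terms.

It remains to examine $w=0$. Let $G_K$ be the $TK$-block of $G(0)$, which is the metric of $K_\Phi$. Its Schur complement is $I+B$ with $B=O(|\Phi|^2+|\n\Phi|^2)$. Since $[\T\otimes\T]=I/(n+1)$, the fibre mean of the Lagrangian is
\[
\sqrt{\det G_K\det(I+B)}\,\Big(\big[\la(I+B)^{-1}\T,\T\ra^{1/2}\big]-\frac n{n+1}\Big)
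=\frac{\sqrt{\det G_K}}{n+1}+O(|B|^2).
\]
So $(n+1)E^0(0,\Phi)$ agrees to third order with $\mathrm{vol}(K_\Phi)$ in setting (N), and with $J_t(K_\Phi)$ in setting (P). All the assertions follow.
\end{pf}

\subsection{Tubes around curves}

Let $k=1$. We split a pair as $U=v+Y$, where $v=[w]$, and call $Y$ its non-radial part. The operator $\LL_0$ respects this splitting.

\begin{lemma}\label{l:lin}
On non-radial pairs $\LL_0$ is invertible, and $\|Y\|\le C\|\LL_0Y\|_*$.
\end{lemma}

\begin{pf}
Let $\LL_0(w,\Phi)=(h,\Psi_0-\dot\Psi_1)$ with $[w]=0$ and data of norm at most one. On such $w$ we have $-\Delta_{S^n}-n\ge n+2$, which gives invertibility. At a maximum point of $s\mapsto[w^2]$ it also gives $(n+2)[w^2]\le[wh]$. Schauder estimates on pieces of length $\e$ then bound $|w|_2$.

Since $\J$ is invertible, $\Phi$ is bounded in $H^1$, hence uniformly. The equation for $\Phi$ says that $\pa_s(\varpi\dot\Phi-\Psi_1)$ equals $-\Psi_0$ plus terms of order zero or of finite rank in $\Phi$, where $\varpi>0$ is smooth. This bounds first $\sup|\dot\Phi|$ and then $|\dot\Phi|_1$.
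\end{pf}

The radial operator is $\cD(v)=-(1+v)^n(1+v'^2)^{-3/2}\big(v''-\mathsf N(v,v')\big)$, where
\[
\frac{\mathsf N}n=\frac{1+v'^2}{1+v}-(1+v'^2)^{3/2}=-v+v^2-\tfrac12v'^2-v^3-vv'^2+\cdots .
\]
Let $z$ be a complex function with $z'=i\sqrt n\,z$, and set
\[
v_2(z):=A_0|z|^2+A_2\re z^2,\qquad A_0=\frac{2-n}4,\qquad A_2=-\frac{n+2}{12}.
\]
For $v=\re z+v_2(z)$ the linear and quadratic terms of $v''-\mathsf N$ cancel. The coefficient of $|z|^2\re z$ in $\mathsf N/n$ is $2A_0+(1-n)A_2-\frac{n+3}4=2\beta$, with $\beta$ as in \eqref{eq:beta}. Hence, for a constant $A_3$,
\begin{equation}\label{eq:lind}
\cD\big(\re z+v_2(z)\big)=2n\beta\,|z|^2\re z+A_3\re z^3+O(|z|^4).
\end{equation}
The small solutions of the reversible equation $v''=\mathsf N$ are periodic. By \eqref{eq:lind}, their frequency at amplitude $a$ is $\sqrt n(1-\beta a^2+o(a^2))$. So there is a polynomial change of variables
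\begin{equation}\label{eq:nf}
z=v-iv'/\sqrt n+O(v^2+v'^2)
\end{equation}
which brings this equation to the Poincar\'e normal form $z'=i\sqrt n(1-\beta|z|^2)z+O(|z|^4)$.

\section{Adjusting the tube}\label{s:adj}

\subsection{The formal solution}\label{ss:formal}

As in \cite{FM}, we insert $\sum_{d\ge1}\e^dU^{(d)}$ in $\cM=0$. By Proposition \ref{p:str}, the coefficient of $\e^d$ prescribes $(\Delta_{S^n}+n)w^{(d)}$ and $\J\Phi^{(d)}$ in terms of the previous coefficients. Since $\Pi w^{(d)}=0$ and $\J$ is invertible, there is a unique smooth solution $U^{(d)}$. Borel summation gives $\hat U=\hat U_\e$, smooth in $(\e,y,\T)$, with
\[
\hat U=O(\e),\qquad\cM(\hat U)=O(\e^\infty).
\]
In setting (N), the $U^{(d)}$ depend only on the Taylor series of $\pa\Om$ along $K$, and $\hat U$ inherits the symmetries of $(\Om,K)$.

\subsection{Undulated tubes}

We now work in setting (P). The map $v\mapsto[\cH(\e U^{(1)}+v)]$ is the Euler--Lagrange operator of a smooth Lagrangian in $(\e,s,v,v')$, which equals $\cF_0$ at $\e=0$. Its linearization at $v=0$ is of Sturm--Liouville form. Since a prime on a coefficient gains a factor $\e$, this linearization is
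\begin{equation}\label{eq:SL}
-(1+\e b_1)v''-(n+\e b_0)v+O(\e^2)(v,v',v''),
\end{equation}
where $b_0,b_1$ are smooth functions of $(t,s)$. Set $b:=b_0-nb_1$.

Given an integer $j\ge1$, a \emph{phase} on $K_t$ is a map $\vt:K_t\to\R/2\pi\mathbb Z$ which, for one of the two orientations, has degree $j$ and satisfies
\begin{equation}\label{eq:phase}
\dot\vt=\frac{\sqrt n}\e+\frac b{2\sqrt n}-\sqrt n\,\beta\,I
\end{equation}
for some constant $I$. As $\beta\neq0$, the degree determines $I=I(t)$. The pairs $(t,\vt)$ form a bundle $\hat T\to T$ whose fibre consists of two circles.

Fix $A\ge1$ and let
\[
T_\e:=\{t\in T:\ |\Lambda-L_0|<3A\e,\ |\n\Lambda|^2<3A\e\}.
\]
By \eqref{eq:Lam}, on $T_\e$ we have $L(K_t)=L_0+O(\e)$ and $\|\kappa\|_{C^1}=O(\sqrt\e)$. We take
\begin{equation}\label{eq:j}
j=\Big\lfloor\frac{\sqrt n\,L_0}{2\pi\e}\Big\rfloor-j_0\operatorname{sign}\beta,
\end{equation}
where $j_0$ is any fixed integer, large in terms of $A$. Integrating \eqref{eq:phase} gives $1\le I\le C$ on $T_\e$, and we set $a:=\sqrt I$. Constants may now depend on $A$ and $j_0$.

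\begin{proposition}\label{p:und}
For all small $\e$ and all $(t,\vt)\in\hat T$ with $t\in T_\e$, there are a pair $U=(w,\Phi)$ and a number $\mu=O(\sqrt\e)$, smooth in $(t,\vt)$, such that
\[
\cM(U)=2\sqrt n\,\e^{3/2}\mu\sin\vt,\qquad \int w\sin\vt=0,\qquad \|U-\sqrt\e\,a\cos\vt\|\le C\e .
\]
\end{proposition}

\begin{pf}
We look for $U=\e U^{(1)}+v+Y$, with $v$ radial, $Y$ non-radial, $|v|_2\le C_1\sqrt\e$ and $|\mu|\le1$. Here $C_1$ is a constant with $C_1\ge2|a\cos\vt|_2$.

\smallskip\noindent{\bf Step 1: the non-radial part.}
By Proposition \ref{p:str}, the non-radial part of $\cM(\e U^{(1)}+v)$ is $O(\e^2)$ at $v=0$, and its differential in $v$ is $O(\e+\|\kappa\|_{C^1}|v|_2)=O(\e)$. Using Lemma \ref{l:lin} and the contraction principle, we solve the non-radial equations by $Y=Y(v)$, with $Y=O(\e^{3/2})$ and $dY=O(\e)$.

Call a smooth map $\mathcal R(v,\mu)$ \emph{negligible} if, in the norm $|\cdot|_0$,
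\[
\mathcal R=O(\e^2),\qquad d_v\mathcal R=O(\e^{3/2}),\qquad \pa_\mu\mathcal R=O(\e^2).
\]
The differential of $[\cH]$ in $Y$ is $O(\sqrt\e)$, so $Y(v)$ contributes a negligible term to $[\cH]$. The difference $[\cH(\e U^{(1)}+v)]-\cD(v)$ is $O(\e^2)$ at $v=0$, and its second differential is $O(\e)$. So it equals its linear part, given by \eqref{eq:SL}, up to a negligible term. After division by the coefficient of $v''$, the remaining equation becomes
\begin{equation}\label{eq:ode}
v''=\mathsf N(v,v')-\e\,b\,v-2\sqrt n\,\e^{3/2}\mu\sin\vt+R,
\end{equation}
where $R=\mathcal R(v,\mu)$ is negligible.

\smallskip\noindent{\bf Step 2: the ordinary differential equation.}
We first regard $R$ as a given function with $|R|_0\le\e^{7/4}$. We use the variable \eqref{eq:nf} and put $z=\sqrt\e\,\phi\,e^{i\vt}$. By \eqref{eq:phase}, for bounded $\phi$ equation \eqref{eq:ode} is equivalent to
\[
\dot\phi=i\sqrt n\beta(a^2-|\phi|^2)\phi+\mu+\Big(\frac{ib}{2\sqrt n}\bar\phi-\mu\Big)e^{-2i\vt}+O(\delta),
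\qquad\delta:=\sqrt\e+\e^{-3/2}|R|_0 .
\]
Here and below the errors are $O(\delta)$ together with their first derivatives in the unknowns. The substitution
\[
\tilde\phi=\phi+\frac\e{2i\sqrt n}\Big(\frac{ib}{2\sqrt n}\bar\phi-\mu\Big)e^{-2i\vt}
\]
removes the oscillating term. For $\tilde\phi$ bounded in $C^1(K_t)$, the oscillating terms in $\e^{-1/2}\int w\sin\vt$ are small after one integration by parts. So we have to solve
\[
\pa_s\tilde\phi-i\sqrt n\beta(a^2-|\tilde\phi|^2)\tilde\phi-\mu=O(\delta),\qquad \int\operatorname{Im}\tilde\phi=O(\delta).
\]
The left hand sides vanish at $(\tilde\phi,\mu)=(a,0)$. Their linearization there is
\[
(\phi_1+i\phi_2,\mu)\longmapsto\Big(\dot\phi_1-\mu,\ \ \dot\phi_2+2\sqrt n\beta a^2\phi_1,\ \ \int\phi_2\Big).
\]
This map is uniformly invertible from $C^1\times\R$ to $C^0\times\R$. Indeed, the mean of the first component determines $\mu$, the mean of the second determines $\int\phi_1$ because $\beta a^2\neq0$, and the rest is integration.

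We obtain a locally unique solution $(\tilde\phi,\mu)=(a,0)+O(\delta)$, with Lipschitz constant $C\e^{-3/2}$ in $R$. Returning to $(v,v')$ and using \eqref{eq:ode} for $v''$, we find
\[
|v-\sqrt\e\,a\cos\vt|_2\le C\sqrt\e\,\delta,\qquad d_Rv=O(\e^{-1}),\qquad d_R\mu=O(\e^{-3/2}).
\]

\smallskip\noindent{\bf Step 3: conclusion.}
The map $R\mapsto\mathcal R(v(R),\mu(R))$ sends the ball $|R|_0\le\e^{7/4}$ into a ball of radius $C\e^2$. Its Lipschitz constant is $O(\sqrt\e)$. Its fixed point gives the required solution, with $\delta=O(\sqrt\e)$. Smooth dependence on $(t,\vt)$ follows from local uniqueness and the implicit function theorem.
\end{pf}

\section{Spectral analysis}\label{s:spec}

In this section we work in setting (N), and let $\LL:=d\cM(\hat U)$. It is self-adjoint in $L^2$ with discrete spectrum. We have $\LL=\LL_0+\e\LL_1$, where $\LL_1$ is the Euler--Lagrange operator of a quadratic form in $(w,Dw,\Phi,\n\Phi)$ whose coefficients are uniformly smooth in $(y,\T)$. In particular
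\begin{equation}\label{eq:form}
|\la(\LL-\LL_0)U,U\ra|\le C\e\,\la(\LL_0+C)U,U\ra .
\end{equation}
Dilate $K$ by $1/\e$, take $(w,\Phi/\e)$ as unknowns, and multiply the second equation by $\e$. Then $\LL$ becomes an $O(\e)$ perturbation of a diagonal system of Laplace type. Schauder estimates on pieces of unit size give
\begin{equation}\label{eq:sch}
\|U\|\le C\big(\|\LL U\|_*+\e^{-1-k/2}\|U\|_{L^2}\big).
\end{equation}

\subsection{Small eigenvalues along a geodesic}

Let $k=1$. Let $\tau$ be the shift along $K$ by the half wavelength $\pi\e/\sqrt n$, acting by parallel transport. A family $U$ depending on $\e$ is called \emph{odd} if $(1+\tau)^lU=O(\e^l)$ for every $l\ge0$. It is called \emph{even} if $(1-\tau)^lU=O(\e^l)$ for every $l\ge0$.

Uniformly smooth functions are even. Parities multiply in the usual way, because for signs $\iota_1,\iota_2$
\begin{equation}\label{eq:leib}
(\tau-\iota_1\iota_2)(f_1f_2)=\big((\tau-\iota_1)f_1\big)\,\tau f_2+f_1\,(\tau-\iota_2)f_2 .
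\end{equation}
An odd function $f_1$ has integral $O(\e^\infty)$, since $\int(1+\tau)^lf_1=2^l\int f_1$.

\begin{lemma}\label{l:quartic}
Let $V_\e$ be the sum of the eigenspaces of $\LL$ with eigenvalues in $[-\e,\e]$. Then $\dim V_\e\le C$, and the elements $U\in V_\e$ with $\|U\|_{L^2}=1$ are uniformly odd; in particular $\|U\|\le C$. Given $N$, for each such $U$ there are an even pair $U_2$ and a number $\gamma\ge c$ such that, for small $\rho>0$, the pair $U_\rho:=\hat U+\rho U+\rho^2U_2$ satisfies
\begin{align*}
\cM(U_\rho)&=\rho\,\LL U+O(\rho^3+\e^N),\\
E(U_\rho)&=E(\hat U)+\tfrac12\rho^2\la\LL U,U\ra+\beta\gamma\rho^4+O(\rho^5+\e^N).
\end{align*}
\end{lemma}

\begin{pf}
The eigenvalues of $\LL_0$ near $0$ are among the numbers $(2\pi l\e/L(K))^2-n$, $l\in\mathbb Z$. Only boundedly many of them lie in $[-C\e,C\e]$. So \eqref{eq:form} and the min-max principle bound $\dim V_\e$.

For radial $h$ set
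\[
\mathcal Ih(s):=-\frac1{2\sqrt n}\int_0^{\pi/\sqrt n}\sin(\sqrt n\,x)\,h(s+\e x)\,dx .
\]
Integration by parts gives $\LL_0\mathcal I=\mathcal I\LL_0=\frac12(1+\tau)$ and $|\mathcal Ih|_2\le C|h|_0$. Together with Lemma \ref{l:lin} this yields, for any pair $U=v+Y$,
\begin{equation}\label{eq:shift}
|(1+\tau)v|_2+\|Y\|\le C\|\LL_0U\|_* .
\end{equation}

Let $\LL U=\sigma U$ with $|\sigma|\le\e$ and $\|U\|=1$, so that $\LL_0U=\e(\sigma/\e-\LL_1)U$. Apply \eqref{eq:shift} to $(1+\tau)^lU$, and use \eqref{eq:leib} to commute $(1+\tau)^l$ with the coefficients of $\LL_1$ and of $\J$. By induction on $l\ge0$ we obtain
\[
|(1+\tau)^{l+1}v|_2+\|(1+\tau)^lY\|=O(\e^{l+1}).
\]
Thus $v$, $Y/\e$ and $(v''+nv)/\e$ are odd. It follows that $v'^2+nv^2$ has maximum at least $c$ and has bounded derivative in $s$. Since $\int v'^2=n\int v^2+O(\e)$, we get $\|U\|_{L^2}\ge c$. As $\dim V_\e\le C$, the same properties hold for every $U\in V_\e$ with $\|U\|_{L^2}=1$.

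For such $U$ put $z:=v-i\tau^{1/2}v$, where $\tau^{1/2}$ is the shift by a quarter wavelength. By Duhamel's formula, $(z'-i\sqrt nz)/\e$ is odd in the norm $|\cdot|_1$. Since $\kappa=0$, Proposition \ref{p:str} and \eqref{eq:lind} show that
\[
\LL v_2(z)+\tfrac12d^2\cM(\hat U)(U,U)
\]
is $\e$ times an even family.

Extend $\mathcal I$ by $\LL_0^{-1}$ on non-radial data. It preserves evenness, by the same commutation argument. For even $h$, the difference $\LL\mathcal Ih-h$ is $\e$ times an even family. After $N$ corrections by $\mathcal I$ we reach an even pair $U_2=v_2(z)+O(\e)$ with
\[
\LL U_2+\tfrac12d^2\cM(\hat U)(U,U)=O(\e^N).
\]
This proves the first expansion.

The coefficient of $\rho^3$ in $E(U_\rho)$ is the integral of an odd function, so it is $O(\e^\infty)$. Up to $O(\e^N)$, the coefficient of $\rho^4$ is
\[
\tfrac1{24}d^4E(U,U,U,U)+\tfrac14d^3E(U,U,U_2)=\tfrac14\la\cM_3,U\ra,
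\]
where $\cM_3$ is the coefficient of $\rho^3$ in $\cM(U_\rho)$. By \eqref{eq:lind},
\[
\cM_3=2n\beta|z|^2\re z+A_3\re z^3+O(\e).
\]
Integrating $(z^l\bar z^{l'})'$ shows that $\int z^l\bar z^{l'}=O(\e)$ for $l\ne l'$. So the coefficient of $\rho^4$ is $\frac{n\beta}4\int|z|^4+O(\e)$, and $\int|z|^4\ge c$.
\end{pf}

\subsection{A simple kernel along a sphere}

Let $k\ge2$. Write points of $\R^{m+1}$ as $(x,\eta)\in\R^{k+1}\times\R^n$, and let $y=x/|x|$ and $K=S^k\times\{0\}$. We consider smooth bounded domains which, near $K$, are given by
\[
|x|<1+\psi(y,\eta),\qquad \psi=\lambda|\eta|^2+O(|\eta|^4),\quad\lambda>0 .
\]
Then $K$ is totally geodesic in $\pa\Om$, and $\J=-\Delta_K+2k\lambda>0$. Let $\EE_\ell$ be the space of spherical harmonics of degree $\ell$ on $S^k$. Let $Z_\ell\in\EE_\ell$ be the $L^2$-normalized harmonic depending only on $y_1$, and set $p:=y_1^2-\frac1{k+1}\in\EE_2$.

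\begin{lemma}\label{l:cubic}
There are $\lambda>0$ and an even integer $q$ such that the following holds for $\psi_1:=\lambda|\eta|^2+p(y)|\eta|^q$. For every large even $\ell$ there is $\e\sim\sqrt n/\ell$ for which $\ker\LL$ is spanned by a single $O(n)$-invariant pair $X$. The other eigenvalues have modulus at least $\e^C$, and
\[
|d^3E(\hat U)(X,X,X)|\ge\e^C,\qquad\|X-(Z_\ell\,\omega,0)\|\le\e,
\]
where $\omega=\omega(\T)=1+O(\e)$ in $C^\infty(S^n_+)$.
\end{lemma}

\begin{pf}
The domains in this proof are $O(n)$-invariant near $K$, so $\hat\Phi=0$. By \eqref{eq:form}, $\LL\ge c$ on the orthogonal complement of the $O(n)$-invariant pairs. It therefore suffices to consider $\Phi=0$ and invariant $w$.

\smallskip\noindent{\bf Step 1: first order perturbations.}
On radial functions write
\[
[\cF]=P(u)+\tfrac12M(u)|\e\n_Ku|^2+\cdots .
\]
For $\cF_0$ we have $P_0=u^n-\frac n{n+1}u^{n+1}$ and $M_0=u^n$. At any radial function, the differential of $\int\cF_0$ vanishes in all directions with zero fibre mean. So, when $\cF_0$ is perturbed, the non-radial corrections to $\hat w$ and to a radial eigenfunction have no first order effect on $d^2E$ and $d^3E$ along that eigenfunction. To first order, these quantities can be computed from $P$ and $M$.

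Add $\varphi(y)|\eta|^q$ to $\psi$, with $q\ge2$ even. Then $g$ changes by
\[
2\varphi\,\z^{n+1}\n^2_{\tilde\z}|\tilde\z|^q+O(|\z|^q),
\]
and the part of the change which is not linear in $\varphi$ is $O(|\z|^{2q-2})$. Let $c_n:=|S^{n-1}|/|S^n_+|$, so that $[\T^{n+1}|\tilde\T|^l]=c_n/(l+n)$, and let $\nu:=n+q-1$. By \eqref{eq:F}, the leading change of $[\cF]$ on radial functions is
\[
q\,c_n\,\e^{q-1}\varphi\,\Big(u^\nu|\nn|-\frac{\nu-n}{\nu+1}\,\frac{u^\nu}{|\nn|}-\frac n{\nu+1}u^{\nu+1}\Big).
\]
Thus $(P,M)$ changes at leading order by $\frac{qc_n}{\nu+1}\e^{q-1}\varphi\,(P_1,M_1)$, where
\[
P_1=(n+1)u^\nu-nu^{\nu+1},\qquad M_1=(2\nu+1-n)u^\nu .
\]
Per unit of $(P_1,M_1)$, the critical point $u=1$ of $P_0$ moves by $P_1'(1)/n=(\nu-n)/n$.

\smallskip\noindent{\bf Step 2: the domain $\psi=\lambda|\eta|^2$.}
This domain is also $O(k+1)$-invariant. Hence $\hat w$ is independent of $y$, and $\cF$ depends on $\n_Kw$ only through $|\e\n_Kw|^2$. On functions $\phi(y)\omega(\T)$ with $\phi\in\EE_\ell$, the operator $\LL$ acts on $\omega$ alone and depends smoothly on $\e$ and on $\xi=\xi_\ell:=\e^2\ell(\ell+k-1)$.

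Eigenvalues near zero occur only for $\xi$ near $n$. There the lowest eigenvalue $\sigma(\e,\xi)$ is simple and smooth, with $\sigma(0,\xi)=\xi-n$ and eigenfunction $\omega=1+O(\e)$. The other eigenvalues are at least $1$. For large $\ell$, let $\e$ range over the interval near $\sqrt n/\ell$ on which $\sigma(\e,\xi_\ell)$ goes from $-\ell^{-2}$ to $\ell^{-2}$. Since $|\xi_{\ell\pm1}-\xi_\ell|\ge c\e$, the spectrum of $\LL$ on the orthogonal complement of $\EE_\ell\,\omega$ stays at distance $c\e$ from $0$.

We have $\int\phi\,|\e\n\phi|^2=\frac\xi2\int\phi^3$. So the third differential of $E$ along $\phi\omega$ equals $\gamma(\e,\xi)\int\phi^3$, with $\gamma$ smooth. Let $\gamma(\e)$ be its value on the curve $\sigma=0$. By Step 1,
\[
\gamma(\e)=P'''-\tfrac32P''M'/M+O(\e^2),
\]
where the right hand side is evaluated at the critical point of $P$ near $1$. In particular $\gamma(0)=n(4-n)/2$.

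For $n=4$ we need the next term. The dependence on $\lambda$ is given by Step 1 with $q=2$, that is, $P_1=5u^5-4u^6$ and $M_1=7u^5$. Including the displacement $1/4$ of the critical point, the variations of $P'''$, $P''$ and $M'/M$ are $-198$, $-26$ and $6$. Since $P_0''(1)=-4$ and $M_0'(1)=4$, the variation of $\gamma$ is
\[
-198-\tfrac32(-104-24)=-6\neq0 .
\]
So $\gamma'(0)$ is a non-constant affine function of $\lambda$. For every $n$ we can therefore fix $\lambda>0$ such that $|\gamma(\e,\xi_\ell)|\ge c\e$ on our interval.

\smallskip\noindent{\bf Step 3: splitting the eigenvalue.}
Now add $\varphi(y)|\eta|^q$, with $\varphi\in\EE_2$ and $q\ge6$. The quadratic form of $\LL$ changes by $\e^{q-1}\mathcal B_\e(\varphi)+O(\e^{2q-2})$. Here forms are measured against $\int(w^2+|Dw|^2)$, and $\mathcal B_\e$ is bounded, linear in $\varphi$ and $O(k+1)$-equivariant.

An invariant trilinear form on $\EE_2\times\EE_\ell\times\EE_\ell$ is unique up to a factor, because three traceless symmetric tensors admit only one complete contraction. Hence, exactly,
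\[
\mathcal B_\e(\varphi)(\phi\omega,\phi\omega)=b_\e\int\varphi\,\phi^2\qquad(\phi\in\EE_\ell).
\]
To find $b_\e$, note that $\int\varphi|\e\n\phi|^2=n\int\varphi\phi^2+O(\e)\|\phi\|^2_{L^2}$. By Step 1, up to $O(\e)\|\phi\|_{L^2}^2$ the left hand side is $\frac{qc_n}{\nu+1}\int\varphi\phi^2$ times
\[
\Big(P_1''+nM_1+\frac{P_1'}n\,(P_0'''+nM_0')\Big)\Big|_{u=1}=(\nu-n)(\nu+1).
\]

Take $\varphi=p$. Under the stabilizer of $y_1$, the space $\EE_\ell$ splits into subspaces indexed by $0\le d\le\ell$, and $d=0$ gives the line through $Z_\ell$. By the three term recurrence for Gegenbauer polynomials, the compression of $y_1^2$ to $\EE_\ell$ acts on the $d$-th subspace as the scalar $a_{\ell,d}+a_{\ell+1,d}$, where
\[
a_{\ell,d}=\frac{\ell(\ell+k-2)-d(d+k-2)}{(2\ell+k-1)(2\ell+k-3)} .
\]
Thus $\int pZ_\ell^2\to\frac12-\frac1{k+1}\neq0$, and testing with $\phi=Z_\ell$ gives $b_\e\ge c$. Moreover $Z_\ell$ belongs to a simple eigenvalue of the compression, at distance $c\e^2$ from the others.

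We eliminate the complement of $\EE_\ell\,\omega$, on which the inverse of $\LL$ is $O(1/\e)$. This shows that the eigenvalues of the perturbed operator near $0$ are, up to $O(\e^{2q-3})$, those of $\sigma+\e^{q-1}\mathcal B_\e(p)$ on $\EE_\ell\,\omega$. Since $2q-3>q+1$, the one associated with $Z_\ell$ is simple and lies at distance $c\e^{q+1}$ from the others. It is continuous in $\e$ and changes sign on our interval. We choose $\e$ where it vanishes.

For this $\e$ we have $\sigma=O(\e^{q-1})$, and the eigenfunction is $X=Z_\ell\,\omega+O(\e^{q-4})$ in $L^2$. By \eqref{eq:sch}, there is an exponent $C'$ independent of $q$ such that
\[
\|X-Z_\ell\,\omega\|=O(\e^{q-C'}),\qquad d^3E(\hat U)(X,X,X)=\gamma(\e,\xi_\ell)\int Z_\ell^3+O(\e^{q-C'}).
\]

Finally, $Z_\ell$ is a multiple of the Gegenbauer polynomial $C^\varrho_\ell(y_1)$ with $\varrho=(k-1)/2$, whose $L^2$ norm grows at most polynomially in $\ell$. For even $\ell$, Dougall's formula \cite[\S6.8]{AAR} gives
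\[
\int_{-1}^1C^\varrho_\ell(x)^3(1-x^2)^{\varrho-\frac12}dx
=c_\varrho\,\frac{\Gamma(\frac{3\ell}2+2\varrho)}{\Gamma(\frac{3\ell}2+\varrho+1)}
\left(\frac{\Gamma(\frac\ell2+\varrho)}{\Gamma(\frac\ell2+1)}\right)^3,\qquad c_\varrho>0 .
\]
So $|\int Z_\ell^3|$ is bounded below by a power of $\e$ which depends only on $k$. Taking $q$ large finishes the proof.
\end{pf}

\section{Proof of Theorem \ref{th:A}}\label{s:A}

Let $U,\mu$ be given by Proposition \ref{p:und}. On the part of $\hat T$ over $T_\e$ we define $W:=(n+1)E(U)$.

\smallskip\noindent{\bf Step 1: $W$ is close to $\Lambda$.}
Since $\LL_0\cos\vt=O(\e)$, Taylor's formula gives $(n+1)E^0(U)=\Lambda+O(\e^{3/2})$. Hence, for small $\e$,
\begin{equation}\label{eq:W0}
|W-\Lambda|\le C_0\,\e,\qquad\text{with $C_0$ independent of $A$ and $j_0$.}
\end{equation}

Locally in $t$, we parametrize the curves with constant speed by $x\in\R/\mathbb Z$, and identify their normal bundles isometrically. Then $\vt=2\pi jx+\vt_1(t,x)+\theta$, where $\vt_1$ is smooth and independent of $\e$, and $(t,\theta)$ are coordinates on $\hat T$. Differentiating the constraint $\int w\sin\vt=0$, we find for $\pa=\pa_t$ or $\pa_\theta$
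\begin{equation}\label{eq:dW}
\frac{\pa W}{n+1}=(\pa E)(U)-2\sqrt n\,\e^{3/2}\mu\int w\cos\vt\,\pa\vt ,
\end{equation}
where $\pa E$ is taken at fixed $U$. The bounds of Proposition \ref{p:str} also hold for derivatives in $t$. For every $t$, the functional $(n+1)E^0-\Lambda(t)$ vanishes to second order at $U=0$. Since $\|U\|^2=O(\e)$, we get
\begin{equation}\label{eq:W1}
\pa_tW=\n\Lambda+O(\e).
\end{equation}

\smallskip\noindent{\bf Step 2: critical points of $W$ give solutions.}
We have $\pa_\theta E=0$ and $\int w\cos\vt\neq0$. So at a critical point of $W$, formula \eqref{eq:dW} gives $\mu=0$. Then $\cM(U)=0$ and $(\pa_tE)(U)=0$.

It remains to show that $B:=\mm(K_\Phi)-t$ vanishes. As $|\dot\Phi|_1=O(\e)$, the curvature of $K_\Phi$ is bounded. So the gradient of the penalization is pointwise $O(|B|)$, and \eqref{eq:noether} gives
\[
|mH_{S_\e(U)}-n/\e|\le C|B| .
\]
Move $t$ with velocity $B$, and let $V=V^\top+V^\perp=O(|B|)$ be the resulting velocity of $K_t$. At the same time move $\Phi$ with velocity $-V^\perp$, and keep $w$ fixed. The points of the tube and of $K_\Phi$ then have velocity $V^\top+O(\e|B|)$. The normal speeds of both are therefore $O(\sqrt\e|B|)$.

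The boundary of the tube stays in $\pa\Om$, which it meets orthogonally, so the first variation has no boundary term. The derivative of the penalized energy along this motion is thus
\[
0=-\frac2{n+1}|B|^2+O(\sqrt\e\,|B|^2).
\]
Hence $B=0$, and $S_\e(U)$ is a solution.

\smallskip\noindent{\bf Step 3: existence of a critical point.}
Let $0\le\chi\le1$ be a smooth function equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. On $\hat T$ we define
\[
\tilde W:=\Lambda+\chi\Big(\frac{\Lambda-L_0}{A\e}\Big)\,\chi\Big(\frac{|\n\Lambda|^2}{A\e}\Big)\,(W-\Lambda).
\]
Fix a neighborhood $T'\Subset T$ of $\mm(\cC)$. For small $\e$ we have $T_\e\subset T'$. We claim that $\tilde W$ has a critical point with $|\tilde W-L_0|\le(C_0+1)\e$.

Choose the neighborhood $\cU$ of $\cC$, independently of $\e$, so small that the following holds. Every $K\in\cU$ satisfies $t:=\mm(K)\in T'$ and is of the form $(K_t)_\Phi$, with $\Phi$ in the ball of Lemma \ref{l:model}, and the curves $(K_t)_{\rho\Phi}$, $0\le\rho\le1$, lie in $\cU_0$. By convexity,
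\[
L((K_t)_{\rho\Phi})\le J_t((K_t)_{\rho\Phi})\le J_t(K)=L(K).
\]
Let $h$ be given by Definition \ref{d:ess} with $\delta=\e$. The preceding inequality shows that $h$ can be deformed to the family $K_{\mm\circ h}$ with its boundary staying in $\{L<L_0\}$. It also shows that $\Lambda\circ\mm\circ h\le L\circ h$. Since $B^d$ is contractible, $\mm\circ h$ lifts to $\hat T$. On the lift we have $\tilde W\le L_0+(C_0+1)\e$, and on its boundary $\tilde W\le L_0-\delta_0/2$.

Suppose that the claim is false. Give $\hat T$ a metric for which $\hat T\to T$ is a Riemannian submersion. Push the lifted disc by the negative gradient flow of $\tilde W$, stopping at the level $L_0-(C_0+1)\e$. The boundary does not move. Outside $T'$ we have $\tilde W=\Lambda$, and there $|\n\Lambda|\ge c$ near the level $L_0$. So the trajectories stay within distance $O(\e)$ of $T'$, and the deformation is well defined. At its end, \eqref{eq:W0} gives $L(K_t)\le\Lambda(t)\le L_0-\e$ on the whole disc. This contradicts the choice of $h$ and proves the claim.

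Take $A>2C_0+1$. Near the critical point just found, the first cutoff equals $1$. If $|\n\Lambda|^2\ge A\e$ at that point, then \eqref{eq:W0} and \eqref{eq:W1} give
\[
|\pa_t\tilde W-\n\Lambda|\le C\e+\frac{C_0C_2}A\,|\n\Lambda|,
\]
where $C_2$ depends only on $\chi$ and $\n^2\Lambda$. For $A>2C_0C_2$ and small $\e$, the right hand side is less than $|\n\Lambda|$, which is impossible. So both cutoffs equal $1$ near the point, and it is a critical point of $W$.

\smallskip
By Step 2 we obtain a solution around $K^\e:=K_t$. Since $T_\e$ shrinks to $\mm(\cC)$, the curves $K^\e$ approach $\cC$. The estimates on $(w,\Phi)$ come from Proposition \ref{p:und}.

After dilation by $1/\e$, the least principal curvature of the solution is $n\sqrt\e\,a\cos\vt+O(\e)$. Consider the components of the set where it is positive. Exactly $j$ of them contain a point where it exceeds $\sqrt\e/2$. So different choices of $j_0$ in \eqref{eq:j} give different hypersurfaces. This proves Theorem \ref{th:A}.

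Corollary \ref{c:A} follows from Lemma \ref{l:ess}. Indeed, a closed connected surface is either a sphere or not simply connected, and the normal bundle of a curve in the orientable manifold $\pa\Om$ is trivial. \hfill$\Box$

\section{Proof of Theorem \ref{th:B}}\label{s:B}

\subsection{Closed geodesics}

Fix $N_0$ large. By Lemma \ref{l:quartic}, $\LL$ has a bounded number of eigenvalues in $[-\e,\e]$. So for each $\e$ we can pick $N$, in a fixed finite list $N_0,100N_0,100^2N_0,\dots$, such that no eigenvalue $\sigma$ satisfies $\e^{100N}<|\sigma|\le\e^N$. Let $V\subset V_\e$ be the sum of the eigenspaces with $|\sigma|\le\e^{100N}$. The orthogonal projection on $V$ is uniformly bounded in our norms. By \eqref{eq:sch}, the inverse of $\LL$ on $V^\perp$ has norm at most $\e^{-2N}$.

Set $\rho=\e^{10N}$. For $X\in V$ with $\|X\|_{L^2}\le\rho$, the contraction principle gives a unique $X^\perp\in V^\perp$ such that
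\[
\|X^\perp\|\le\rho,\qquad \cM(\hat U+X+X^\perp)\in V .
\]
Critical points of $\mathcal G(X):=E(\hat U+X+X^\perp)$ give solutions. If $V=\{0\}$ we are done.

Otherwise, note that $\mathcal G(0)=E(\hat U)+O(\e^\infty)$. Let $X=\rho U$ with $\|U\|_{L^2}=1$, and apply Lemma \ref{l:quartic} with $100N$ in place of $N$. Then $\cM(U_\rho)=O(\rho^3)$, and the projection of $U_2$ on $V$ is $O(\e^\infty)$ by parity. Hence $X^\perp=\rho^2U_2+O(\e^{-2N}\rho^3)$, and
\[
\mathcal G(X)=E(U_\rho)+O(\e^{-4N}\rho^6)=\mathcal G(0)+\beta\gamma\rho^4+O(\rho^5),\qquad\gamma\ge c .
\]
So $\beta\mathcal G$ is larger on the boundary of the ball than at its center, and it has an interior minimum. The corresponding solution differs from $\hat U$ by $O(\e^{10N_0})$ in $\|\cdot\|$, and hence by $O(\e^{10N_0-3})$ in $C^{2,\alpha}$. Since $N_0$ is arbitrary, this proves (i). \hfill$\Box$

\subsection{Submanifolds of dimension at least two}

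Let $\psi_1$, $\e$, $\ell$ and $X$ be as in Lemma \ref{l:cubic}. The symbols $E$, $\cM$, $\hat U$ and $\LL$ refer to the domain defined by $\psi_1$. Let $\chi\in C_c^\infty((\frac12,2))$ be equal to $1$ near $1$, and consider the perturbation
\[
\psi_1+\delta\,\varphi_\e,\qquad\varphi_\e:=\chi(|\eta|/\e)\,Z_\ell(y).
\]
Let $E'$ and $\cM'$ be the derivatives in $\delta$, at $\delta=0$, of the energy and of its gradient. We first show that
\begin{equation}\label{eq:force}
\la\cM'(\hat U),X\ra=-c_n\,\e^{-1}(1+O(\e)).
\end{equation}

The left hand side is $\pa_xE'(\hat U+xX)$ at $x=0$. By the first variation formula, $E'$ is the sum of an interior term, which contains the factor $\cH$, and of two boundary terms. Both $\cH$ and $\pa_x\cH$ are $O(\e^\infty)$ at $x=0$, because $\LL X=0$ and $\Pi\cH=0$ by symmetry. So the interior term contributes $O(\e^\infty)$.

The boundary terms are the integral of the outward speed of $\pa\Om$ over the boundary of the tube, minus $n/\e$ times its integral over the wetted region. This speed is $\varphi_\e(1+O(\e^2))$. With our normalization, their leading part on radial graphs is
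\[
\frac{c_n}\e\int_KZ_\ell\Big(u^{n-1}\sqrt{1+|\e\n_Ku|^2}-n\int_0^u\chi(\rho)\rho^{n-1}d\rho\Big).
\]
Its derivative at $u=1$ in the direction $Z_\ell$ is $c_n\e^{-1}((n-1)-n)$. Since $\hat w=O(\e)$, $\omega=1+O(\e)$ and $\|X-Z_\ell\,\omega\|\le\e$, this proves \eqref{eq:force}.

Choose $\delta=\delta(\e)$ with
\[
|\delta|=\|\cM(\hat U)\|_*^{1/2}+e^{-1/\e}=O(\e^\infty),
\]
and with the sign for which $\delta\la\cM'(\hat U),X\ra$ and $d^3E(\hat U)(X,X,X)$ have the same sign. Then $\delta\varphi_\e\to0$ in $C^\infty$. So we can select values $\e_i\to0$, with $\delta_i=\delta(\e_i)$, such that
\[
\e_{i+1}<\e_i/10,\qquad\sum_{l>i}\|\delta_l\varphi_{\e_l}\|_{C^{i+10}}\le\delta_i^2 .
\]
Let $\Om$ be defined by $\psi:=\psi_1+\sum_i\delta_i\varphi_{\e_i}$. This function is smooth and has the same Taylor series along $K$ as $\psi_1$. Hence $K$ is still totally geodesic and strictly stable, and the formal solution is still $\hat U$.

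Let $\e=\e_i$, and suppose that $S_\e(U)$ is a solution in $\Om$ satisfying \eqref{eq:asym}, with $r$ large. The tube and the region it encloses lie in $|\z|<2\e$, away from the supports of the earlier perturbations. The later perturbations have size at most $\delta^2$. The equation for $U$ therefore reads
\[
\cM(U)+\delta\,\cM'(U)=O(\e^{-C}\delta^2),
\]
where $\cM'$ and its differential are $O(\e^{-C})$. Here and below the exponent $C$ does not depend on $r$.

Write $U-\hat U=xX+X^\perp$ with $X^\perp\perp X$. By Lemma \ref{l:cubic} and \eqref{eq:sch}, for $r$ large,
\[
\|X^\perp\|\le\e^{-C}(x^2+|\delta|).
\]
Pairing the equation with $X$ now gives
\[
\tfrac12x^2\,d^3E(\hat U)(X,X,X)+\delta\,\la\cM'(\hat U),X\ra=O\big(\e^{-C}(|x|+|\delta|)(x^2+|\delta|)\big).
\]
The two terms on the left have the same sign, so the left hand side has modulus at least $\e^C(x^2+|\delta|)>0$. On the other hand, $|x|+|\delta|=O(\e^r)$. For $r$ large enough this is a contradiction for all large $i$. Discarding finitely many terms of the sequence, we obtain (ii). \hfill$\Box$

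\end{document}
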